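\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\f}{\mathbf f}\newcommand{\g}{\mathbf g}
\newcommand{\bF}{\mathbf F}\newcommand{\bq}{\mathbf q}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\cR}{\mathcal R}\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}\newcommand{\sP}{\mathscr P}
\newcommand{\Lad}{\mathfrak L_p^{\mathrm{ad}}}
\newcommand{\BK}{\mathrm{BK}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\et}{\mathrm{et}}
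\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the Artin formalism for triple product $p$-adic $L$-functions: Arbitrary slope and arbitrary sign}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factor the diagonal restriction of the $\g$-dominant $p$-adic $L$-function of $\f\otimes\g\otimes\g^c$. Here $\g$ is a Hida family, with or without CM, and $\f$ is a self-dual family that need not be ordinary: it may be a whole component of a deformation space. The factorization takes the form of a local Tate pairing, and it covers both signs of the functional equation of $\f$.
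\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\f$ and $\g$ be $p$-adic families of cusp forms, and let $\g^c$ be the conjugate of $\g$. On the locus $\cW_2$ where the last two weights agree, $\f\otimes\g\otimes\g^c$ is the sum of $\f$ and $\f\otimes\ad^0\g$. When $\f$ and $\g$ are Hida families and $\varepsilon(\f)=-1$, B\"uy\"ukboduk and Sakamoto \cite[Conjecture 2.1]{BS} predict that
\begin{equation}\label{eq:BS}
\cL_p^\g(\f\otimes\g\otimes\g^c)^2_{|\cW_2}=\mathscr C\cdot\cL_p^{\ad}(\f\otimes\ad^0\g)\cdot\Log_{\omega_\f}(\BK_\f^\dagger).
\end{equation}
B\"uy\"ukboduk and Casazza \cite[Theorem 1.1]{BC} prove this on small discs when $\g$ has CM, with $\mathscr C$ a meromorphic function of the weight of $\f$. For general $\g$, the article \cite{BCPV} reduces it to an extension of the Gross--Kudla conjecture and the existence of $\cL_p^{\ad}$.

Our purpose is to prove a factorization without the CM hypothesis, without the hypothesis on $\varepsilon(\f)$, and without any condition on the slope of $\f$. The tame levels are arbitrary, and $\mathscr C$ is a constant. We fix notation in \S\ref{ss:setup} and state the results in \S\ref{ss:results}.

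\subsection{The set-up}\label{ss:setup}
Fix a prime $p\ge5$ and an isomorphism $\C\cong\overline\Q_p$. Let $\cO$ be the ring of integers in a sufficiently large finite extension of $\Q_p$. The letter $q$ denotes a prime different from $p$.

\subsubsection{Self-dual families}
A \emph{self-dual family} $\f$ is a pair $(\cR_\f,T)$. The ring $\cR_\f$ is a complete Noetherian local normal domain, flat over $\cO$, with finite residue field. The module $T$ is a free $G_\Q$-representation of rank two over $\cR_\f$, unramified almost everywhere, residually absolutely irreducible, with cyclotomic determinant.

A point $\kappa:\cR_\f\to\overline\Q_p$ is \emph{classical} if the fibre $V_\kappa$ of $T$ is $V_f(k/2)$, where $V_f$ is the cohomological Galois representation of a newform $f=f_\kappa$ with trivial character and weight $k=2j+2\geq2$. It is \emph{crystalline} if, in addition, the level of $f$ is prime to $p$. By purity, the tame level $N_\f$ and the local root numbers $\varepsilon_q$ are the same at all classical points. The root number at a crystalline point is therefore $(-1)^{j+1}\prod_q\varepsilon_q$. We write $\cW^\pm$ for the set of crystalline points where it equals $\pm1$, and we put
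\[\cE_\kappa(X)=1-a_p(f_\kappa)p^{-k/2}X+p^{-1}X^2 .\]
Our first assumption is:
\begin{itemize}
\item[\bf(Dense)] The points of $\cW^-$ at which $\cE_\kappa$ has distinct roots are Zariski dense.
\end{itemize}

\subsubsection{Beilinson--Kato classes}
Choose a basis $\gamma^+,\gamma^-$ of $T(-1)$ consisting of eigenvectors for complex conjugation. It normalizes the symplectic form on $T$, and hence the Tate pairing $\langle\ ,\ \rangle_p$ on $H^1(\Q_p,T)$, which is symmetric. Let $\omega_\kappa\in\mathrm{Fil}^0D_{\mathrm{dR}}(V_\kappa)$ be the class of $f_\kappa$, and write its Betti realization as $\Omega_\kappa^+\gamma^+_\kappa+\Omega_\kappa^-\gamma^-_\kappa$. We call a meromorphic function or class \emph{regular} if it belongs to the localization at every classical point. Our second assumption is:
\begin{itemize}
\item[\bf(BK)] For each Dirichlet character $\chi$ with $\chi^2=1$ and $\chi(p)=1$, there is a regular class $\BK_\chi\in H^1(\Q,T\otimes\chi)\otimes\Frac\cR_\f$ whose crystalline specializations are Kato's classes attached to $\gamma^{\chi(-1)}$.
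\end{itemize}
Put $z_\chi=\res_p\BK_\chi$. We abbreviate this to $z$ if $\chi=1$, and to $z_K$ if $\chi=\epsilon_K$ is the character of a quadratic field $K$. At crystalline points, \cite[Theorem 12.5]{Kato} gives
\begin{equation}\label{eq:Kato}
\exp^*z_\chi(\kappa)=\cE_\kappa(1)\,L(f_\kappa\otimes\chi,k/2)\,\omega_\kappa/\Omega_\kappa^{\chi(-1)}.
\end{equation}

\subsubsection{Examples}\label{sss:examples}
The central critical twist of a Hida family as in \cite{BC}, with $\varepsilon(\f)=-1$, satisfies (Dense). It satisfies (BK) by \cite[Theorem 6.11]{Ochiai}.

For the main example, let $\bar\rho$ be a residual representation with cyclotomic determinant such that:
\begin{itemize}
\item[\bf(Gen)] $\bar\rho$ is absolutely irreducible over $\Q(\mu_p)$. Its restriction to $G_{\Q_p}$ has only scalar endomorphisms and is not an extension of two characters with ratio $1$ or $\bar\chi_{\mathrm{cyc}}^{\pm1}$.
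\end{itemize}
In the deformation space of $\bar\rho$, take the Zariski closure of the classical points of tame level dividing a given integer. We call its normalized irreducible components \emph{universal families}. They satisfy (Dense) by Lemma~\ref{lem:dense}. They satisfy (BK) by \cite[Theorem 1.1]{Nakamura}, since the tame Euler factors occurring there are non-zero at classical points. Every classical point above $\bar\rho$ lies on a universal family, whatever its level at $p$. The same is true of Hida and Coleman families of either sign.

\subsubsection{Triple products}
Let $\g$ be a primitive cuspidal Hida family over a normal domain $\cR_\g$, of any tame level $N_\g$ and any tame character. A point $\lambda$ of $\cR_\g$ is \emph{crystalline} if it gives the ordinary stabilization of a newform $g_\lambda$ of level $N_\g$ and weight $l\ge2$. Let $\alpha_\lambda,\beta_\lambda$ be the roots of its Hecke polynomial at $p$, with $\alpha_\lambda$ a unit, and set
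\[\Omega_\lambda=2^l\,(1-\beta_\lambda/\alpha_\lambda)(1-\beta_\lambda/p\alpha_\lambda)\,\langle g_\lambda,g_\lambda\rangle .\]
Put $\cR_2=\cR_\f\widehat\otimes\cR_\g$ and $\cR_3=\cR_2\widehat\otimes\cR_\g$. Over these rings, \emph{regular} refers to the points whose $\f$-coordinate is classical and whose $\g$-coordinates are crystalline. As in Hsieh's construction \cite{Hsieh}, on which \cite{BC} relies, we assume:
\begin{itemize}
\item[\bf(Loc)] $\varepsilon_q(f_\kappa\otimes g_\lambda\otimes\bar g_\lambda)=+1$ for every $q$.
\end{itemize}
Let $(\kappa,\lambda,\mu)$ be crystalline of weights $(k,l,l')$, with $l\ge k+l'$ and $l\equiv l'\bmod 2(p-1)$. The square of the $\g$-dominant $p$-adic $L$-function is the regular element of $\Frac\cR_3$ whose value at each such point is
\begin{equation}\label{eq:interp}
\cE_\kappa\bigl(p^{\frac{l'-l}2}\beta_\lambda/\alpha_\mu\bigr)^2\,\cE_\kappa\bigl(p^{\frac{l'-l}2}\beta_\lambda/\beta_\mu\bigr)^2\,
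\frac{\Lambda(f_\kappa\otimes g_\lambda\otimes\bar g_\mu,\frac{k+l+l'}2-1)}{\Omega_\lambda^2}.
\end{equation}
We recall why it exists in Proposition~\ref{prop:triple}. Hsieh's normalization differs by a constant and the square of the congruence number of $\g$. For non-ordinary $\f$, see also \cite{Fukunaga,Loeffler}.

\subsection{The Artin formalism}\label{ss:results}
\subsubsection{Main results}
For non-ordinary $\f$, the representation $T\otimes\ad^0\g$ fails the Panchishkin condition. Following Perrin-Riou's point of view, we therefore take its $p$-adic $L$-function to be a local cohomology class. For crystalline $(\kappa,\lambda)$ with $l>k/2$, put
\[\mathcal A(\kappa,\lambda)=\cE_\kappa(\beta_\lambda/\alpha_\lambda)^2\,\Gamma_\C(l+j)\,\Gamma_\C(l-j-1)\,\frac{L(f_\kappa\otimes\ad^0g_\lambda,k/2)}{\Omega_\lambda^2}.\]

\begin{theorem}[proved in \S\ref{ss:end}]\label{thm:main}
Assume \emph{(Dense)}, \emph{(BK)} and \emph{(Loc)}. There are a constant $\mathscr C\in\overline\Q^\times$ and a regular class $\Lad\in H^1(\Q_p,T)\otimes\Frac\cR_2$ with the following properties.
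\begin{itemize}
\item[i)] We have the factorization
\[\cL_p^\g(\f\otimes\g\otimes\g^c)^2_{|\cW_2}=\mathscr C\cdot\langle z,\Lad\rangle_p .\]
\item[ii)] Let $(\kappa,\lambda)$ be crystalline with $l>k/2$. If $z(\kappa)\ne0$ or $\kappa\in\cW^+$, then
\[\exp^*\Lad(\kappa,\lambda)=\cE_\kappa(1)\,\mathcal A(\kappa,\lambda)\,\omega_\kappa/\Omega_\kappa^- .\]
\end{itemize}
If $z\neq0$, then $\Lad$ lies on the isotropic line that does not contain $z$, and it is the only class on this line that satisfies \emph{(ii)}.
\end{theorem}

Specializing gives a formula for newforms of any slope, with no non-vanishing assumption.

\begin{corollary}\label{cor:point}
For every $\kappa\in\cW^-$ and every crystalline $\lambda$ of weight $l>k/2$,
\[\cL_p^\g(\f\otimes\g\otimes\g^c)^2(\kappa,\lambda,\lambda)=\mathscr C\cdot\frac{\cE_\kappa(1)\,\mathcal A(\kappa,\lambda)}{\Omega_\kappa^-}\cdot\langle\log z(\kappa),\omega_\kappa\rangle .\]
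\end{corollary}

On a Hida family the Tate pairing is the product of a Coleman map $\Col$ and a Perrin-Riou logarithm $\Log$; see \eqref{eq:ColLog}. Moreover, $\Col(z)$ is the Mazur--Kitagawa function $\cL_p^{\mathrm{Kit}}(\f)$ on the central line.

\begin{corollary}\label{cor:Hida}
Let $\f$ be a Hida family as in \cite{BC}, and assume \emph{(Loc)}. If $\varepsilon(\f)=+1$, assume also \emph{(Gen)}, and pull $\Lad$ back from a universal family through $\f$, after a finite extension of $\cR_\f$. Then, for some $\mathscr C\in\overline\Q^\times$,
\[\cL_p^\g(\f\otimes\g\otimes\g^c)^2_{|\cW_2}=\mathscr C\cdot
\begin{cases}\Col(\Lad)\cdot\Log(z)&\text{if }\varepsilon(\f)=-1,\\
\Log(\Lad)\cdot\cL_p^{\mathrm{Kit}}(\f)(\kappa,k/2)&\text{if }\varepsilon(\f)=+1.\end{cases}\]
\end{corollary}

The first line is \eqref{eq:BS} for arbitrary $\g$, up to the normalization of periods, with $\cL_p^{\ad}=\Col(\Lad)$. In the second line all balanced central values of $\f\otimes\ad^0\g$ vanish. The factor $\Log(\Lad)$ is then determined by $L$-values at points of the universal family that lie off the Hida family.

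\subsubsection{}
One would like (ii) to hold also at the points $\kappa\in\cW^-$ where $z(\kappa)=0$. We do not prove this. Both sides of (i) vanish at such points, and if $z=0$ the theorem says only that the diagonal restriction is zero. By \eqref{eq:Kato}, these points lie in a proper closed subset as soon as one crystalline member of $\f$ has non-zero central value.

\subsubsection{}
The diagonal restriction comes from a matrix coefficient of the operator ``multiply by a $p$-adic modular function and take the ordinary part''. In \S\ref{sec:CM}, a trace formula in the style of Dwork and Monsky \cite{Monsky} expresses it through the values of that function at CM points. This works for all $\kappa$ and leads to the regularity of $\Lad$. On $\cW^-$ the CM values are coefficients of a form of half-integral weight, as in the theorem of Gross--Kohnen--Zagier \cite{GKZ}. We prove this with the embedding trick of Yuan--Zhang--Zhang \cite{YZZ}; see \cite{Du} for recent work on the modularity of Heegner cycles. Qiu's period formulae \cite{Qiu1,Qiu2} then give (ii) in \S\ref{sec:fact}.

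Arithmetic see-saws of this kind were used by Xue \cite{Xue}, and forms of half-integral weight were used to interpolate $L(f\otimes\ad^0g,k/2)$ in \cite{CV}. As in \cite{BC}, Kato's classes enter through the work of Bertolini--Darmon--Venerucci \cite{BDV}. The two isotropic lines in $H^1(\Q_p,T)$ are those of the local sign decomposition of Burungale--Kobayashi--Nakamura--Ota \cite{BKNO}, of which we need only an elementary part.

\section{$p$-adic $L$-functions}

We write $\doteq$ for equality up to a non-zero algebraic factor that is independent of the points $\kappa,\lambda,\mu$ under consideration. Note that $(-1)^j$ is constant on $\cW^-$.

\subsection{Families of modular functions}
\subsubsection{}
Let $G=\mathrm{GL}_2$, and let $\A^p$ be the ring of finite adeles away from $p$. For a small principal congruence subgroup $U\subset G(\A^p)$, the curve $Y_U$ classifies elliptic curves $E$ up to prime-to-$p$ isogeny, with a trivialization $\eta$ modulo $U$ of the rational Tate module away from $p$. The group $G(\A^p)$ acts by $\eta\mapsto\eta h$. Cusp forms of weight $l$ decompose into representations $\sigma\otimes|\det|^{l/2}$ with $\sigma$ unitary. We use Kirillov models for the standard additive character $\psi$, so that a vector $w$ gives the form
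\[g_w=\sum_{n\in\Q_{>0}}n^{l/2}w(n)\bq^n,\qquad \bq=e^{2\pi i\tau}.\]
Local components that are not specified are spherical. We write $\Pi$ and $\sigma=\sigma_\lambda$ for the representations of $f_\kappa$ and $g_\lambda$.

\subsubsection{}
Let $d=\bq\,d/d\bq$, let $e$ be the ordinary projector, and let $f^{[p]}$ be the $p$-depletion of $f$. The Euler factors of $T$ define a series $\bF\in\cR_\f[[\bq]]$ whose classical specializations are $d^{-k/2}f_\kappa^{[p]}$. By Chevalley's lemma, each power of the maximal ideal contains a finite intersection of crystalline primes. The $\bq$-expansion principle therefore shows that $\bF$ is a cuspidal $p$-adic modular function (a form of weight $0$) with coefficients in $\cR_\f$.

A \emph{test vector} $v$ is a fixed linear combination of translates of the newvector. We write $\bF_v$ for the same combination of translates of $\bF$, and $F_v$ for its specialization. Test vectors for $\g$ and $\g^c$ are defined in the same way.

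\begin{lemma}\label{lem:dense}
Universal families satisfy \emph{(Dense)}.
\end{lemma}
\begin{proof}
Let $N$ be the integer in their definition. Fix a classical point $\kappa$ and an integer $j_0$. The $p$-adic form $d^{j_0+1-k/2}f_\kappa^{[p]}$ has weight $2j_0+2$. Modulo $p^n$ it is thus a classical cusp form on $\Gamma_0(N)$ of some weight $2j_1+2$ with $j_1\equiv j_0\bmod(p-1)p^{n-1}$, and it is an eigenform with first coefficient $1$. Hence $\kappa\bmod p^n$ factors through the reduced Hecke algebra of this weight. A function that vanishes at all crystalline points with $j\equiv j_0\bmod2$ therefore vanishes at $\kappa$. So both parities of $j$ are dense in each component. Finally, a point where $\cE_\kappa$ has a double root is a limit, along a Coleman family, of points of the same parity whose roots have different valuations.
\end{proof}

\subsection{Periods and local integrals}
\subsubsection{}
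Let $S$ be a finite set of primes, not containing $p$, which contains the divisors of $2N_\f N_\g$. A subscript $S$ denotes a product over $S$, and $L^S$ denotes an Euler product over the finite primes outside $S$. Standard compact groups have volume $1$. On $\SL_2(\mathbb R)$ we use the measure induced by $dx\,dy/y^2$, and the adelic quotients $[\SL_2]$ and $[\PGL_2]$ have volume $\pi/3$. The powers of $\pi$ in the formulae quoted below come from these choices and from $\zeta(2)$.

We use period formulae in bilinear form. A primed vector belongs to the contragredient, realized on antiholomorphic forms and modelled on $\psi^{-1}$. Kirillov models are paired by $\int w(n)w'(n)\,d^\times n$. Replacing $\bq$ by $\bar\bq$ changes $\psi$ to $\psi^{-1}$ and preserves Fourier coefficients. Thus each linear identity that we prove for $\g$, when applied to $\g^c$, gives a primed identity.

For an automorphic representation with a fixed archimedean vector, let $\cN$ denote the ratio of the Petersson pairing to the product of the local pairings at $S$. The Rankin--Selberg method gives
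\begin{equation}\label{eq:RS}
\cN(\sigma)\doteq\pi^{-1}(4\pi)^{-l}\,\Gamma(l)\,L^S(1,\ad\sigma).
\end{equation}
Put $n_S=\langle g_\lambda,g_\lambda\rangle/\cN(\sigma)$. This is the product of the local norms of the newvector.

\subsubsection{}\label{sss:SL2}
Let $\Xi$ be the group of self-twists of $\sigma$. It acts on the Kirillov model by multiplication. Its order is $2$ if $\g$ has CM and $1$ otherwise. Fourier inversion along the determinant gives
\[\int_{[\SL_2]}g\,g'=\sum_\chi\int_{[\PGL_2]}g\,g'\,\chi(\det),\]
where $\chi$ runs over the characters for which the integrand makes sense. Consequently, representations that are not twists of one another are orthogonal on $[\SL_2]$. Also, if $\xi\in\sigma$ is $\Xi$-invariant, then $\int_{[\SL_2]}g_\xi\,g_{w'}=|\Xi|\,\cN(\sigma)\langle\xi,w'\rangle_S$. In particular, $\xi$ is determined by the $\bq$-expansion $g_\xi$.

\subsubsection{}
Let $D_a$ be the unitary module of lowest weight $a$, and let $l=a+b+2r$. Take unit vectors $u_1\in D_a$, $u_2\in D_b$ and $u_3\in D_l$ of weights $a+2r$, $b$ and $l$. Then
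\begin{equation}\label{eq:arch}
\int\langle su_1,u_1\rangle\langle su_2,u_2\rangle\overline{\langle su_3,u_3\rangle}\,ds=4\pi\,\frac{\Gamma(b+r)\,\Gamma(l-r-1)}{\Gamma(b)\,\Gamma(l)}.
\end{equation}
Indeed, in the disc model the left side is $4\pi\int_0^1(1-x)^{l-r-2}P_r^{(0,a-1)}(1-2x)\,dx$, where $P_r^{(0,a-1)}$ is the Jacobi polynomial. Rodrigues' formula turns this into a beta integral.

\subsubsection{}
Let $I_q$ be the integral over $\PGL_2(\Q_q)$ of the product of matrix coefficients of $\Pi$, $\sigma_\mu$ and $\sigma_\lambda^\vee$. Under (Loc) it is not identically zero, by \cite{Prasad} and \cite[Theorem 6.4.1]{SV}.

\begin{lemma}\label{lem:local}
For fixed test vectors, the Kirillov pairings, the integral $I_q$, and the integral of a matrix coefficient of $\Pi_q$ over a maximal torus of $\PGL_2(\Q_q)$ are values of regular functions. So is $L_q(\frac12,\Pi\times\sigma_\mu\times\sigma_\lambda^\vee)^{\pm1}$.
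\end{lemma}
\begin{proof}
In each family the component at $q$ is either a twist of a fixed discrete series, or is induced from characters with values in a finite extension of the coefficient ring. Together with temperedness, this gives the last assertion. Values of Kirillov functions are Fourier coefficients of translates of the family, so they are regular. Along the diagonal torus, Kirillov functions and matrix coefficients eventually satisfy linear recurrences whose roots are the exponents of the Jacquet module. Each integral is therefore a finite combination of sums of linear recurrent series with regular terms. At classical points the roots of these series have complex absolute value less than $1$, again by temperedness. Hence the denominators of the sums do not vanish there.
\end{proof}

\subsection{Triple product $p$-adic $L$-functions}
Let $A$ be an element of $\sigma\otimes\sigma^\vee$, viewed as an operator of finite rank. Embed $\sigma$ in the ordinary forms by $p$-stabilization, and set
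\[\sP(v\otimes A)=\Tr(e\circ F_v\circ A),\]
where $A$ is extended by zero to the other constituents. Define $\sP'$ in the same way for $\g^c$. For $\mu=\lambda$ we have
\[I_q(v\otimes A,v'\otimes A')=\int_{\PGL_2(\Q_q)}\langle hv,v'\rangle\Tr(hAh^{-1}\,{}^tA')\,dh .\]

\begin{proposition}\label{prop:triple}
There is a unique regular function with the values \eqref{eq:interp}. Let $\cL$ be its restriction to $\cW_2$. For all test vectors we have an identity of regular functions
\begin{equation}\label{eq:triple}
\sP\cdot\sP'\doteq\cL\cdot\frac{n_S^2\,I_S}{L_S(\frac12,\Pi\times\sigma\times\sigma^\vee)}.
\end{equation}
\end{proposition}
\begin{proof}
Pair the $\g_\lambda$-component of $e(d^{(l-l')/2}\bF_v\cdot\g_{\mu,w})$ with a test vector of $\sigma_\lambda^\vee$. By Hida theory the result lies in $\mathfrak c^{-1}\cR_3$, where $\mathfrak c\in\cR_\g$ is non-zero at crystalline points. This extends $\sP$ to three variables, and we treat $\sP'$ likewise.

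Suppose that $l=k+l'+2r$ with $r\ge0$. Let $\mathcal T$ be the period of $\delta^rf_v\cdot g_{\mu,w}$ against the third vector, where $\delta$ is the Maass--Shimura operator. By \cite[Theorem 4.7]{DR},
\[\sP=\cE_\kappa\bigl(p^{\frac{l'-l}2}\beta_\lambda/\alpha_\mu\bigr)\,\cE_\kappa\bigl(p^{\frac{l'-l}2}\beta_\lambda/\beta_\mu\bigr)\,2^l\,n_S\,\mathcal T/\Omega_\lambda .\]
For the three representations $\rho_1,\rho_2,\rho_3$ involved, Ichino's formula \cite{Ichino} reads
\[\mathcal T\mathcal T'\doteq\pi^2\,L^S(\tfrac12,\rho_1\times\rho_2\times\rho_3)\,I_\infty I_S\prod_i\frac{\cN(\rho_i)}{L^S(1,\ad\rho_i)} .\]
Here $I_\infty$ is \eqref{eq:arch} with $(a,b)=(k,l')$. The operator $\delta^r$ multiplies $\cN(\Pi)$ by $(4\pi)^{-2r}r!\,\Gamma(k+r)/\Gamma(k)$. Using \eqref{eq:RS}, we get
\[\mathcal T\mathcal T'\doteq(4\pi)^{-2l}\,r!\,\Gamma(k+r)\Gamma(l'+r)\Gamma(l-r-1)\,L^SI_S\doteq2^{-2l}L_\infty L^SI_S .\]
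So $\sP\sP'$ is a constant times \eqref{eq:interp} times $u=n_S^2I_S/L_S$. The function $u$ is regular by Lemma~\ref{lem:local}, and at any given point it is non-zero for suitable test vectors. The quotients $\sP\sP'/u$ agree on a dense set. They therefore define one regular function, which has the required properties after scaling.
\end{proof}

\subsection{The $\mathrm{BDP}^2$ $p$-adic $L$-function}
Call an imaginary quadratic field $K$ \emph{admissible} if all primes dividing $6pN_\f$ split in it. For each $\kappa\in\cW^-$ there is an admissible $K$ with $L(f_\kappa\otimes\epsilon_K,k/2)\ne0$, by \cite{FH}. Let $b_K\in\cR_\f$ be the sum of the values of $\bF$ over the class group orbit of a Heegner point of conductor $1$ on $X_0(N_\f)$. Its square is the value at the trivial character of the $p$-adic $L$-function of \cite{BDP}.

\begin{proposition}[after Bertolini--Darmon--Venerucci]\label{prop:BDV}
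If $K$ is admissible, then $b_K^2\doteq\langle z,z_K\rangle_p$.
\end{proposition}
\begin{proof}
This is the comparison of \cite[\S4]{BDV}. We retrace it to see that the constant does not depend on $\kappa$. It suffices to treat $\kappa\in\cW^-$ with $k>2$ such that the roots $\alpha,\beta$ of $f=f_\kappa$ at $p$ are distinct. Let $\alpha$ have minimal valuation. Identify $V_\kappa$ with $V_f(k/2)$ compatibly with Poincar\'e duality. Riemann's relation then gives $\Omega_\kappa^+\Omega_\kappa^-\doteq(4\pi)^k\langle f,f\rangle$.

Let $\Col$ be the Perrin-Riou regulator attached to $\alpha$ and to the vector dual to $\omega_\kappa$. Let $\Log$ be the regulator attached to $\omega_\kappa$ on the kernel of $\Col$. Put $\mathfrak e=(1-\beta p^{-k/2})/(1-\alpha p^{-k/2})$. At the central point,
\begin{equation}\label{eq:ColLog}
\Col(y)\,\omega_\kappa=j!\,\mathfrak e\exp^*y,\qquad\Log(x)=\frac{(-1)^j}{j!\,\mathfrak e}\langle\log x,\omega_\kappa\rangle,\qquad\text{so}\quad\Log(x)\Col(y)=(-1)^j\langle x,y\rangle_p .
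\end{equation}
Let $\g_K$ be the CM family through the weight-one Eisenstein series with representation $1\oplus\epsilon_K$. Let $\mathrm{BF}$ be the cyclotomic Beilinson--Flach class of $f_\alpha\otimes\g_K$ in weight one, with its auxiliary smoothing factor removed. By \cite[Theorem 4.2]{BDV} there is a scalar $C_f$ such that
\[\mathrm{BF}=C_f\bigl(\Col(z_K^\infty)\,z^\infty\otimes v_1+\Col(z^\infty)\,z_K^\infty\otimes v_\epsilon\bigr).\]
Here $z^\infty$ and $z_K^\infty$ are Kato's cyclotomic classes, and $v_1,v_\epsilon$ is a basis of $1\oplus\epsilon_K$ that depends only on $K$.

We apply the two reciprocity laws of \cite[Theorem 7.1.5]{LZ}, with the interpolation formula of \cite[Theorem 2.7.4]{KLZ}. In the $f$-dominant law, the adjoint Euler factors and the pseudo-eigenvalue of $f$ cancel against those in the specialization of $\eta_\f$ (see \cite[Proposition 10.1.1]{KLZ} and \cite[\S6.4]{LZ}). At a non-central critical integer $s$ the remaining Euler factors, the factor $\Gamma(s)^2$ and the non-zero value $L(f,s)L(f\otimes\epsilon_K,s)$ occur on both sides. What is left is
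\[\frac{C_f\,(2\pi)^{k-2s}}{\Omega^+_\kappa\Omega^-_\kappa}\doteq\frac1{(2\pi)^{2s}\,2^k\langle f,f\rangle},\qquad\text{that is,}\quad C_f\doteq1 .\]
At the centre $\Col(z)=0$. The $\g_K$-dominant law thus says that Hida's $\g_K$-dominant function takes there the value $\varrho_K\Col(z_K)\Log(z)$, up to $\doteq$. Here $\varrho_K$ is a ratio of two periods of the Eisenstein series.

By the interpolation formula of \cite[\S5]{BDP}, the product of Hida's function and the Katz function is the $\mathrm{BDP}^2$ function, up to the Atkin--Lehner sign of $f$ and an elementary factor independent of $k$. In weight one the Katz function equals $\log_pu$ up to $\doteq$, where $u$ generates a power of a prime of $K$ above $p$. Finally, $\varrho_K\log_pu\in\Q^\times$ by \cite[Lemma 4.6]{BDV}. We conclude with \eqref{eq:ColLog}.
\end{proof}

\section{Traces over CM points}\label{sec:CM}

Let $B=M_2(\Q)=\Q\oplus B^0$, where $B^0$ is the trace-zero part. We equip it with the quadratic form $\det(t+x)=t^2+\det x$. We write $\cS$ for Schwartz spaces and $\omega$ for Weil representations. The group $G$ acts by conjugation.

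\subsection{A trace formula}
An endomorphism $\gamma$ of an ordinary curve $E/\overline{\mathbb F}_p$ acts on the \'etale $p$-adic Tate module by a scalar $\gamma_\et$. A $p$-adic modular function $F$ is evaluated at $(E,\eta)$ through the canonical lift. For a compactly supported $U$-bi-invariant function $\Phi$ on $G(\A^p)$, put $T_\Phi=\sum_{u\in G(\A^p)/U}\Phi(u)|\det u|^{1-l}u$.

\begin{proposition}\label{prop:trace}
Let $F$ be a cuspidal $p$-adic modular function of level $U$, let $l\ge2$, and let $i\in\Z$. On ordinary cusp forms of weight $l$ and level $U$,
\[\Tr(U_p^i\,e\,F\,T_\Phi)=-\lim_r\sum_{(E,\eta,\gamma)}\Phi(\eta^{-1}\gamma\eta)\,\gamma_\et^{\,l-2}\,F(E,\eta).\]
Here $r=N!+i$ with $N\to\infty$. The sum runs over ordinary $(E,\eta)\in Y_U(\overline{\mathbb F}_p)$ and $\gamma\in\End(E)\otimes\Z_{(p)}$ such that $\gamma_\et$ is a unit and $\mathrm{ord}_p\deg\gamma=r$.
\end{proposition}
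\begin{proof}
We may assume that $F$ is integral and that $\Phi$ is the characteristic function of a double coset. We work modulo a fixed power of $p$. Let $X$ be the compactification of $Y_U$, let $Z$ be the union of the cusps and the zeros of $E_{p-1}$, and put $X^\circ=X\setminus Z$. Let $\mathcal M$ be the $(l-2)$-th power of the Hodge bundle, and put $M_n=H^0(X,\mathcal M\otimes\Omega^1(nZ))$ and $M=\bigcup M_n$.

The operator $U_p$ on $M$ is the trace of differentials along the Frobenius lift $\varphi$, where $\mathcal M\cong\varphi^*\mathcal M$ through the dual of the canonical isogeny. Let $C$ be the compact modular curve of pairs $(y,uU)$ with $\Phi(u)=1$, and let $C^\circ$ be its part above $X^\circ$. Then
\[\Psi_r:=U_p^rFT_\Phi=\mathrm{tr}_b\circ\vartheta\circ a^*,\qquad a(y,u)=yu,\quad b(y,u)=\varphi^r(y),\]
for a map $\vartheta:a^*\mathcal M\to b^*\mathcal M$ on $C^\circ$.

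Take a local parameter $t$ at a point of $C\setminus C^\circ$, and local parameters $x,y$ at its two images. Then $a^*x$ has some order $e_1$, and $b^*y$ has order $e_2p^r$ modulo $p$. Since $p$ is nilpotent,
\begin{equation}\label{eq:order}
\mathrm{ord}_t(b^*y)^n\ge ne_2p^r-O(1),
\end{equation}
with $O(1)$ independent of $n$. The same estimate for $\varphi$ gives $U_pM_n\subset M_{n/p+O(1)}$. As $FT_\Phi M_n\subset M_{O(n)}$, there is an $n_0$ such that, for all large $r$, the operator $\Psi_r$ preserves $M_{n_0}$ and maps $M_n$ into $M_{n-1}$ for $n>n_0$. On the finite module $FT_\Phi M_{n_0}$ we have $U_p^r=U_p^ie$ for large $N$. Hence $\Tr(\Psi_r|M_n)=\Tr(U_p^ieFT_\Phi|eM)$ for $n\ge n_0$. By Hida's control theorem this is the left side of the proposition. Eisenstein series do not contribute, because $F$ is cuspidal.

Now fix $r$ and let $n$ be large. Choose a basis $\{m_\iota\}$ of $M_n$. Represent the Serre dual basis of $H^1(X,\mathcal M^{-1}(-nZ))$ by Laurent tails $m_\iota^*$ along $Z$. Put $\mathcal G=(\mathcal M\otimes\Omega^1(nZ))\boxtimes\mathcal M^{-1}(-nZ)$. The class of the diagonal $\Delta$ in $H^1(X^2,\mathcal G)=\End(M_n)$ is the identity. So there is a section $\mathsf k$ of $\mathcal G(\Delta)$ on $X\times X^\circ$, with polar part $dx/(x-y)$, such that $\mathsf k-\sum m_\iota\boxtimes m_\iota^*$ extends to a section of $\mathcal G(\Delta)$ along $X\times Z$.

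Apply the residue theorem to the differential $\vartheta\cdot(a,b)^*\mathsf k$ on $C^\circ$. At a point of $C\setminus C^\circ$, the difference just considered pulls back to a form of order at least $n(e_2p^r-e_1)-O(1)\ge0$, by \eqref{eq:order}. The residues at these points therefore add up to $\sum_\iota\langle\Psi_rm_\iota,m_\iota^*\rangle=\Tr(\Psi_r|M_n)$. The other poles are the points where $a=b$. They are simple, with residue $\vartheta$, because $a$ is \'etale and $db=0$ for large $r$.

Modulo $p$, such a point is a pair $(E,\eta)$ with an endomorphism $\gamma$ that is the $r$-th Frobenius followed by a prime-to-$p$ quasi-isogeny, and $uU=\eta^{-1}\gamma\eta U$. Its unique lift is the canonical one. Write $\deg\gamma=n_\gamma p^r$. The identifications above act on the Hodge bundle by $\gamma_\et/n_\gamma$, and the Kodaira--Spencer isomorphism contributes $n_\gamma^{-1}$. With the factor $n_\gamma^{l-1}$ in $T_\Phi$, this gives $\vartheta=\gamma_\et^{\,l-2}F(E,\eta)$.
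\end{proof}

\subsubsection{}
Let $\phi\in\cS(B^0(\A^p))$, and let $s\in\Z_p^\times$ be such that $m=-s^2$ is a positive rational number. Define the \emph{CM trace}
\[\mathrm t(F,\phi;s)=\vol(U)\sum_{(E,\eta,x)}\phi(\eta^{-1}x\eta)\,F(E,\eta),\]
where $x\in\End(E)\otimes\Z_{(p)}$ has trace zero and $x_\et=s$. It is independent of $U$, and it is $G(\A^p)$-invariant in the pair $(F,\phi)$. We call $\Q(\sqrt{-m})$ its field. Let $\mathfrak I\subset\cR_\f$ be the contraction of the ideal of $\cR_\f[1/p]$ generated by all $\mathrm t(\bF,\phi;s)$ with $\phi$ rational.

\begin{corollary}\label{cor:ideal}
If $\kappa$ is classical and $\lambda$ is crystalline, then $\cL$ lies in the ideal generated by $\mathfrak I^2$ in the local ring of $\cR_2$ at $(\kappa,\lambda)$.
\end{corollary}
\begin{proof}
By continuity, Proposition~\ref{prop:trace} holds for $\bF_v$. Write $\gamma=t+x$ and group the terms according to $(t,x_\et)$. Each sum becomes a combination of CM traces, and $\mathfrak I$ is closed. At a crystalline point of $\g$, every operator $A$ is induced by some $T_\Phi$, by strong multiplicity one and Jacobson density. So the image of $\mathfrak c\sP$ in $(\cR_\f/\mathfrak I)\widehat\otimes\cR_\g$ vanishes at all crystalline points of $\g$. Since $\cR_\f/\mathfrak I$ is a product of copies of $\cO$ as a module, this image is zero. The same holds for $\sP'$. Now use \eqref{eq:triple} with test vectors for which $I_S(\kappa,\lambda)\ne0$.
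\end{proof}

\subsection{A form of half-integral weight}
For the rest of \S\ref{sec:CM} we fix $\kappa\in\cW^-$.

\subsubsection{}\label{sss:theta}
We need two facts about local theta lifts. They hold at $p$ as well.

First, the module of coinvariants $\widetilde\Pi_q=(\Pi_q\otimes\cS(B^0_q))_{\PGL_2}$ is an irreducible tempered representation of the metaplectic group. The substitution $\phi(x)\mapsto\phi(-x)$ acts on it by $\varepsilon_q$. See \cite{Waldspurger} and \cite[Theorems 1.4 and 8.1]{GS}.

Second, for a tempered $\sigma_q$ and $\Phi\in\cS(B_q)$, put
\[A_{\Phi,n}=|n|\int_{\SL_2(\Q_q)}\Phi(us)\,\sigma_q(us)\,ds\qquad(\det u=n).\]
As a function of $n$, each matrix coefficient of $A_{\Phi,n}$ belongs to the Kirillov model of $\sigma_q$, and it depends $\SL_2(\Q_q)$-equivariantly on $\Phi$. This is Shimizu's lift; see \cite[\S13]{JL}. We use the same notation adelically.

\subsubsection{}
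Allow for the moment any level at $p$, and let $Y=Y_U$ over $\Q$. Let $\mathscr H$ be the rational $p$-adic Tate module of the universal curve. Let $\mathscr V$ be the constituent of rank $2j+1$ of $\End(\Sym^j\mathscr H)$. For an endomorphism $x$, let $[x]$ be the projection of $\Sym^jx$ to $\mathscr V$. If $t$ is a scalar, then $[t+x]=[x]$, because terms of degree less than $j$ in $x$ lie in the smaller constituents.

For $m>0$ and $\phi\in\cS(B^0(\A_f))$, the Gysin maps define a class
\[Z(m,\phi)=\sum_{(E,\eta,x)}\phi(\eta^{-1}x\eta)\,[x]\in H^2_\et(Y,\mathscr V(1)).\]
The sum runs over geometric points $(E,\eta)$ and over $x\in\End(E)\otimes\Q$ of trace zero and degree $m$. Since $Y$ is affine, this class maps to $H^1(\Q,H^1(Y_{\overline\Q},\mathscr V(1)))$. We project to the $\Pi$-part and pair with $v\in\Pi$, which gives an element of $H^1(\Q,V_\kappa)$. Fix a linear form on this space that extends a non-zero multiple of $\langle\log\res_p(\cdot),\omega_\kappa\rangle$. Call the resulting number $c(m,\phi)$, and put $h_{v,\phi}=\sum_{m>0}c(m,\phi)\bq^m$.

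\begin{proposition}\label{prop:Heegner}\leavevmode
\begin{itemize}
\item[i)] The series $h_{v,\phi}$ is a cusp form of weight $j+\frac32$. The map $v\otimes\phi\mapsto h_{v,\phi}$ is equivariant for the finite adelic metaplectic group and factors through $\widetilde\Pi$.
\end{itemize}
Suppose now that the data are spherical at $p$, and write $\phi$ for the component away from $p$.
\begin{itemize}
\item[ii)] Put $\phi_a(x)=\phi(p^ax)$. For $m\in\Z_{(p)}$,
\[c(p^2m,\phi)=\Bigl(a_p(f_\kappa)-p^j\bigl(\tfrac{-m}p\bigr)\Bigr)c(m,\phi_1)-p^{2j+1}c(m/p^2,\phi_2).\]
\item[iii)] The linear form can be scaled so that $\cE_\kappa(1)\,c(-s^2,\phi)=s^j\,\mathrm t(F_v,\phi;s)$ for all $v$, $\phi$ and $s$.
\end{itemize}
\end{proposition}
\begin{proof}
i) The construction is $G(\A_f)$-invariant, so only modularity and equivariance need proof. For $j=0$ they are the Gross--Kohnen--Zagier theorem in the form of \cite{Borcherds,YZZ}.

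Let $j>0$ and $\Phi=\phi^0\otimes\phi$ with $\phi^0\in\cS(\A_f)$. On $Y^2$ consider the correspondence of quasi-isogenies $u:E\to E'$ with $\det(\eta'^{-1}u\eta)\in n\det U$. Equip it with the section $\Phi(\eta'^{-1}u\eta)\Sym^ju$. It has a class
\[T(n,\Phi)\in H^2_\et\bigl(Y^2,\mathrm{Hom}(\Sym^j\mathscr H,\Sym^j\mathscr H')(1)\bigr).\]
By K\"unneth, the geometric cohomology of this sheaf vanishes in degrees $0$ and $1$. So $T(n,\Phi)$ is determined by its geometric class. That class is a Hecke operator $H^1_c\to H^1$, and it factors through the parabolic cohomology in weight $j+2$. There it is, up to a volume factor and transposition, the sum of the operators $n^{(j+2)/2}A_{\Phi,n}$ over the cuspidal representations of that weight. By \S\ref{sss:theta}, any linear form applied to $\sum_nT(n,\Phi)\bq^n$ gives a cusp form of weight $j+2$, equivariantly in $\Phi$.

Restrict to the diagonal and project to $\mathscr V$. Scalar $u$ contribute nothing, since $[u]=0$. The branch of a non-scalar $u=t+x$ meets the diagonal transversally and contributes $[x]$. Hence $\theta(\phi^0)\,h_{v,\phi}$ is a cusp form of weight $j+2$, equivariantly in $\Phi$, where $\theta(\phi^0)=\sum_t\phi^0(t)\bq^{t^2}$. The series $\theta(\phi^0)$ have no common zero in the upper half plane. So $h_{v,\phi}$ is holomorphic, modular and equivariant. It is cuspidal because all its translates have expansions in positive powers of $\bq$.

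ii) Let $L=B^0(\Z_p)$. Count the maximal orders adjacent to $M_2(\Z_p)$ that contain a given $x$ with $\det x=m\in\Z_p$. The answer is $1_{p^{-1}L}(x)+(\frac{-m}p)1_L(x)+p\,1_{pL}(x)$. The corresponding Hecke operator acts on $v$ by $a_p(f_\kappa)p^{-j}$. The relation now follows from $[px]=p^j[x]$.

iii) The points occurring in $Z(-s^2,\phi)$ are canonical lifts, so they are defined over an unramified extension of $\Q_p$. We apply the computation of $p$-adic Abel--Jacobi maps in \cite[\S\S3.7--3.8]{BDP}, where the Heegner hypothesis plays no role. It shows that the class $[x]$ at an ordinary point $P$ has logarithm $x_\et^{\,j}\,\mathcal C(P)$. Here $\mathcal C$ is a fixed non-zero multiple of the weight zero component of the Coleman primitive of $f_v$. After scaling, \cite[Proposition 3.24]{BDP} reads $\cE_\kappa(\varphi^*)\,\mathcal C=F_v$.

The map $\varphi$ permutes the triples with $x_\et=s$ and preserves $\eta^{-1}x\eta$. Summing, we find that $\cE_\kappa(1)c(-s^2,\phi)$ is a fixed multiple of $s^j\mathrm t(F_v,\phi;s)+(-s)^j\mathrm t(F_v,\phi;-s)$. The two terms are equal by \S\ref{sss:theta}, because $\prod_q\varepsilon_q=(-1)^j$ on $\cW^-$.
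\end{proof}

\subsection{The diagonal period as a theta period}
Let $\lambda$ be crystalline with $\nu:=l-2-j\ge0$. Let $\Phi=\phi^0\otimes\phi$ be spherical at $p$. Let $\theta_\nu$ be the theta series of weight $\nu+\frac12$ attached to $\phi^0$ and to the product of $e^{-2\pi t^2}$ with the monic Hermite polynomial of degree $\nu$. It is nearly holomorphic, with holomorphic part $\sum t^\nu\phi^0(t)\bq^{t^2}$. The product $\theta_\nu h_{v,\phi}$ has weight $l$. The component of its holomorphic projection that belongs to the twists of $\sigma$ is $g_\xi$, for a unique $\Xi$-invariant vector $\xi=\xi_\Phi$ of $\sigma$.

\begin{proposition}\label{prop:theta}
For all $n\in(\A^p)^\times$,
\[\sP(v\otimes A_{\Phi,n})=-|\Xi|\,2^{l-2}\,\frac{\cE_\kappa(1)\,\cE_\kappa(\beta_\lambda/\alpha_\lambda)}{(1-\beta_\lambda/\alpha_\lambda)(1-\beta_\lambda/p\alpha_\lambda)}\,\xi(n).\]
\end{proposition}
\begin{proof}
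Write $\alpha,\beta$ for $\alpha_\lambda,\beta_\lambda$. Put $\Sigma(n,\Phi)=\sum_{t\in\Z_{(p)}}t^\nu\phi^0(t)\,c(n-t^2,\phi)$, and let $\Sigma^*$ be the subsum over $p$-adic units $t$. Define $(\mathsf Y\Sigma)(n,\Phi)=p^\nu\,\Sigma(n/p^2,\Phi(p\,\cdot))$, and similarly for $\Sigma^*$. Suppose that $p^4\mid n$. Applying Proposition~\ref{prop:Heegner}(ii) to the terms with $p\mid t$ gives
\begin{equation}\label{eq:Y}
(1-a_p(f_\kappa)\mathsf Y+p^{2j+1}\mathsf Y^2)\,\Sigma=(1-p^j\mathsf Y)\,\Sigma^*.
\end{equation}
We evaluate this at $np^{N!}$, where $n$ is now a positive rational number prime to $p$, and let $N\to\infty$. As we shall see, each term converges to a finite sum of Fourier coefficients of cusp forms. By \S\ref{sss:SL2} we may then compare the parts that belong to the twists of $\sigma$.

The series $\sum\Sigma(n,\Phi)\bq^n$ is the holomorphic part of $\theta_\nu h_{v,\phi}$. It differs from the holomorphic projection by derivatives of modular forms, which disappear in the limit. The $p^r$-th coefficient of $g_\lambda$ is $(\alpha^{r+1}-\beta^{r+1})/(\alpha-\beta)$. So the $\sigma$-part of $\lim\Sigma$ is $n^{l/2}\xi(n)/(1-\beta/\alpha)$. By equivariance, $\xi_{\Phi(p\,\cdot)}(n/p^2)=\alpha\beta p^{1-l}\xi_\Phi(n)$. Hence $\mathsf Y$ acts on this part as $p^\nu\alpha^{-2}\cdot\alpha\beta p^{1-l}=p^{-j-1}\beta/\alpha$.

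Next let $\Phi_n$ be the restriction of $\Phi$ to $\{\det\in n\det U\}$, and apply Proposition~\ref{prop:trace} to it. The endomorphisms that occur are $\gamma=t+x$ with $t$ a unit, $\deg x=np^r-t^2$ and $x_\et\equiv t\bmod p^r$. In particular $\gamma_\et\equiv2t\bmod p^r$. Proposition~\ref{prop:Heegner}(iii) therefore gives
\[\vol(U)\Tr(eF_vT_{\Phi_n})=-2^{l-2}\,\cE_\kappa(1)\lim\Sigma^*(np^{N!},\Phi).\]
Put $U^1=U\cap\SL_2$. On $\sigma^U$ we have $T_{\Phi_n}=\vol(U^1)^{-1}n^{l/2}A_{\Phi,n}$. As $\chi$ runs over the Dirichlet characters of conductor prime to $p$, the spaces $(\sigma\otimes\chi)^U$ run through the $U$-eigenspaces of $\sigma^{U^1}$, each one $\vol(U^1)/\vol(U)$ times. Each twist of $\sigma$ occurs $|\Xi|$ times. So the $\sigma$-part of the left side is $|\Xi|^{-1}n^{l/2}\sP(v\otimes A_{\Phi,n})$.

To treat $\mathsf Y^a\Sigma^*$, we use the trace formula with $i=-2a$ and the function $\Phi_n(p^a\,\cdot)$. On $\sigma$, the operator $U_p$ acts by $\alpha$ and the central element $p^{-1}$ acts by $\alpha\beta p^{1-l}$. Thus $\mathsf Y$ again acts as $p^{-j-1}\beta/\alpha$.

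Substituting in \eqref{eq:Y} proves the formula for positive rational $n$ prime to $p$. The left side is a Kirillov function by \S\ref{sss:theta}. It is $\Xi$-invariant, because multiplication by $\chi(\det)$, for $\chi\in\Xi$, commutes with $eF_v$ and conjugates $A_{\Phi,n}$ into $\chi(n)A_{\Phi,n}$. We conclude by \S\ref{sss:SL2}, taking the characteristic function of $\Z_p^\times$ as the component at $p$.
\end{proof}

\section{Factorization of $p$-adic $L$-functions}\label{sec:fact}

\subsection{Local see-saw identities}
Fix $q\in S$ and drop it from the notation. We pair $\widetilde\Pi$ with its contragredient by
\[\langle v\otimes\phi,v'\otimes\phi'\rangle=\int_{\PGL_2}\langle hv,v'\rangle\langle h\phi,\phi'\rangle\,dh .\]
The local integrals in Qiu's formulae are
\begin{align*}
J&=\int_{\SL_2}\langle\omega(s)\phi^0,\phi^{0\prime}\rangle\,\langle v\otimes\omega(s)\phi,v'\otimes\phi'\rangle\,\langle w,sw'\rangle\,ds,\\
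W&=\int^{\mathrm{st}}_{\Q_q}\langle v\otimes\omega\bigl(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\bigr)\phi,v'\otimes\phi'\rangle\,\psi(-my)\,dy,
\end{align*}
where the second is a stable integral. Put $A(\Phi,w')=\int A_{\Phi,n}\,w'(n)\,d^\times n$, and define $A'(\Phi',w)$ symmetrically. Taking $\Phi$ supported in small open subsets of $G$, we see that the operators $A(\Phi,w')$ span $\sigma\otimes\sigma^\vee$.

\begin{lemma}\label{lem:seesaw}
The following identities hold with constants independent of the representations and the vectors.
\begin{itemize}
\item[i)] $J\doteq I\bigl(v\otimes A(\Phi,w'),\,v'\otimes A'(\Phi',w)\bigr)$, where $\Phi=\phi^0\otimes\phi$ and $\Phi'=\phi^{0\prime}\otimes\phi'$.
\item[ii)] Let $x\in B^0$ have determinant $m\neq0$ and stabilizer $H\subset\PGL_2$. Put $v_\phi=\int_{H\backslash\PGL_2}\phi(h^{-1}xh)\,hv\,dh$, a finite sum that is well defined in the $H$-coinvariants. Then $W\doteq\int_H\langle tv_\phi,v'_{\phi'}\rangle\,dt$.
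\end{itemize}
\end{lemma}
\begin{proof}
i) Let $C_\sigma$ be the finite rank operator on the Kirillov model of $\sigma$ with kernel $\Tr(A_{\Phi,n}\,{}^tA'_{\Phi',n'})$. For every self-twist $\chi$ of $\sigma$, this kernel vanishes unless $\chi(n)=\chi(n')$. So $C_\sigma$ preserves the $\SL_2$-constituents of $\sigma$.

Apply the Plancherel formula for $\SL_2$ on each fibre of the determinant, and integrate over the base. This gives $\langle\Phi,\Phi'\rangle\doteq\int\Tr C_\sigma\,d\sigma$, where $d\sigma$ is the Plancherel measure on twist classes of tempered representations. Replacing $\Phi$ by $\omega(s)\Phi$ and using \S\ref{sss:theta}, we obtain
\[\langle\omega(s)\Phi,\Phi'\rangle\doteq\int\Tr(\sigma(s)C_\sigma)\,d\sigma .\]
The left side is a Harish-Chandra Schwartz function of $s$. By uniqueness of the Plancherel expansion, $C_\sigma$ is its Fourier transform for almost all $\sigma$, and then for all $\sigma$ by continuity. Pairing with $w$ and $w'$ gives
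\[\Tr\bigl(A(\Phi,w')\,{}^tA'(\Phi',w)\bigr)\doteq\int_{\SL_2}\langle\omega(s)\Phi,\Phi'\rangle\langle w,sw'\rangle\,ds .\]
Now replace $\Phi$ by $h\Phi$, multiply by $\langle hv,v'\rangle$, integrate over $h$, and interchange the integrals.

To justify the interchange, put $\Upsilon(y)=\min(|y|,|y|^{-1})^{1/2}$. Take $s=\diag(a,a^{-1})$ and $h=\diag(b,1)$ with $|a|,|b|\le1$. Then $\langle\omega(s)h\Phi,\Phi'\rangle\ll\Upsilon(a)^2\Upsilon(ab)\Upsilon(a/b)$. By the Cartan decomposition and temperedness, the double integral is dominated by the convergent sum $\sum|a|^{1/2-\epsilon}|b|^{-\epsilon}\Upsilon(a/b)$.

ii) By Fourier inversion in $y$, the integral $W$ is obtained from the pairing on $\widetilde\Pi$ by replacing $\langle h\phi,\phi'\rangle$ with the integral of $h\phi\cdot\phi'$ over the quadric $\det=m$. This quadric is $H\backslash\PGL_2$, and unfolding gives the formula.
\end{proof}

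\subsection{The factorization at crystalline points}
\begin{proposition}\label{prop:point}
There are numbers $\mathfrak n_\kappa$, for $\kappa\in\cW^-$, with the following properties.
\begin{itemize}
\item[i)] $\cL(\kappa,\lambda)\doteq\mathfrak n_\kappa\,\mathcal A(\kappa,\lambda)$ for all crystalline $\lambda$ with $l>k/2$.
\item[ii)] Let $\mathrm t=\mathrm t(\bF,\phi;s)$ be a CM trace with field $K$. There is a regular function $u$ such that $\mathrm t(\kappa)^2=u(\kappa)\,\mathfrak n_\kappa\,L(f_\kappa\otimes\epsilon_K,k/2)$ on $\cW^-$.
\item[iii)] If $K$ is admissible, then $b_K(\kappa)^2\doteq\mathfrak n_\kappa\,L(f_\kappa\otimes\epsilon_K,k/2)$.
\end{itemize}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:Heegner}(i), the forms $h=h_{v,\phi}$ either all vanish or generate an irreducible cuspidal representation with finite part $\widetilde\Pi$. The local pairings on $\widetilde\Pi$ are non-zero by Lemma~\ref{lem:seesaw}(i). So $\cN(h)$ is defined, and it is $0$ in the first case. With $b=j+\frac32$, put
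\[\mathfrak x=\frac{\pi(4\pi)^b}{\Gamma(b)}\cdot\frac{\cN(h)}{L^S(1,\ad\Pi)},\qquad\mathfrak n_\kappa=\cE_\kappa(1)^2\,L_S(\tfrac12,\Pi)\,\mathfrak x .\]
At an unramified prime, the local pairing of spherical data is $L_q(1,\ad\Pi)L_q(\frac12,\Pi)$ up to $\doteq$. Enlarging $S$ therefore changes $\mathfrak n_\kappa$ only by a constant.

i) Put $\mathcal Q=\int_{[\SL_2]}\theta_\nu\,h\,g_{w'}$. The archimedean datum of $\theta_\nu$ has square norm $\nu!\,(8\pi)^{-\nu}/2$. Qiu's formula \cite[Theorem 4.5]{Qiu1} thus reads
\[\mathcal Q\mathcal Q'\doteq\pi\,\frac{\nu!}{(8\pi)^\nu}\cdot\frac{\cN(h)\,\cN(\sigma)}{L^S(1,\ad\Pi)\,L^S(1,\ad\sigma)}\cdot L^S(\tfrac12,\Pi\times\ad\sigma)\,J_\infty J_S .\]
Here $J_\infty$ is \eqref{eq:arch} with $a\in\{\frac12,\frac32\}$ and $r=\lfloor\nu/2\rfloor$. The duplication formula gives $\Gamma(b+r)\Gamma(l-r-1)=2^{1-l-j}\sqrt\pi\,\Gamma(l+j)$. Together with \eqref{eq:RS}, this yields
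\[\mathcal Q\mathcal Q'\doteq2^{-4l}\,\mathfrak x\,\Gamma_\C(l+j)\,\Gamma_\C(l-j-1)\,L^S(\tfrac12,\Pi\times\ad\sigma)\,J_S .\]
On the other hand, $\mathcal Q=|\Xi|\,\cN(\sigma)\langle\xi,w'\rangle_S$ by \S\ref{sss:SL2}. Pairing Proposition~\ref{prop:theta} with $w'$ gives
\[\sP(v\otimes A(\Phi,w'))\doteq2^{2l}\,\cE_\kappa(1)\,\cE_\kappa(\beta_\lambda/\alpha_\lambda)\,n_S\,\mathcal Q/\Omega_\lambda .\]
We multiply this by the primed identity and use Lemma~\ref{lem:seesaw}(i). The result is
\[\sP\sP'\doteq\mathfrak n_\kappa\,\mathcal A(\kappa,\lambda)\,\frac{n_S^2\,I_S}{L_S(\frac12,\Pi)\,L_S(\frac12,\Pi\times\ad\sigma)} .\]
Choose data with $I_S\ne0$ and compare with \eqref{eq:triple}.

ii) Enlarge $S$ so that $\phi$ is spherical and $m=-s^2$ is a unit outside $S$. The Whittaker period formula \cite{Qiu2}, applied with $v'=v$ and $\phi'=\phi$, reads
\[c(m,\phi)^2\doteq\pi\,\frac{(4\pi)^bm^{b-1}}{\Gamma(b)}\cdot\frac{\cN(h)}{L^S(1,\ad\Pi)}\cdot L^S(\tfrac12,\Pi\otimes\epsilon_K)\,W_S .\]
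The archimedean factor here is the Fourier transform of the matrix coefficient $(1-iy/2)^{-b}$, divided by $e^{-4\pi m}$. By Proposition~\ref{prop:Heegner}(iii) we have $\cE_\kappa(1)^2c(m,\phi)^2=(-m)^j\,\mathrm t(\kappa)^2$. Hence
\begin{equation}\label{eq:tsquare}
\mathrm t(\kappa)^2\doteq\mathfrak n_\kappa\,L(f_\kappa\otimes\epsilon_K,k/2)\,\frac{W_S}{L_S(\frac12,\Pi)\,L_S(\frac12,\Pi\otimes\epsilon_K)} .
\end{equation}
The last factor is regular by Lemmas~\ref{lem:seesaw}(ii) and~\ref{lem:local}.

iii) A CM trace is the toric period of $v_\phi$. At each $q\in S$, take $\phi$ supported on a small neighbourhood of the element given by the Heegner embedding. Then $\mathrm t\doteq b_K$. If $q$ splits in $K$, the toric integral of the newvector is $L_q(\frac12,\Pi)^2$ up to $\doteq$, as one sees in the Kirillov model. Otherwise $\Pi_q$ is unramified and the embedding is optimal for the maximal order. The toric integral is then $L_q(\frac12,\Pi)L_q(\frac12,\Pi\otimes\epsilon_K)$ up to $\doteq$, by Macdonald's formula. So the last factor of \eqref{eq:tsquare} is constant.
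\end{proof}

\subsection{Putting the pieces together}\label{ss:end}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (Loc), the root number of $f_\kappa\otimes\ad^0g_\lambda$ is $-\varepsilon(f_\kappa)$ when $l>k/2$. So $\mathcal A(\kappa,\lambda)=0$ for $\kappa\in\cW^+$.

Suppose first that $z=0$. Then $b_K=0$ for every admissible $K$, by Proposition~\ref{prop:BDV}. Proposition~\ref{prop:point}(iii) gives $\mathfrak n_\kappa=0$ on $\cW^-$, and part (i) of that proposition gives $\cL=0$. We take $\Lad=0$. From now on $z\ne0$.

\smallskip\noindent\emph{Step 1: the isotropic lines.}
At a classical point, purity and self-duality give $H^0(\Q_p,V_\kappa)=H^2(\Q_p,V_\kappa)=0$. The localization of $H^1(\Q_p,T)$ at $\kappa$ is therefore free of rank two, its fibre is $H^1(\Q_p,V_\kappa)$, and the Tate pairing on it is perfect. Purity also gives $H^1(\Q_q,V_\kappa\otimes\chi)=0$ for all $q$. So each $z_\chi$ is isotropic, by global reciprocity.

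Over $\Frac\cR_\f$ there are thus exactly two isotropic lines: the line through $z$, and another one, $\mathbb L$. Since $\cR_\f$ is normal, they extend to complementary direct summands at every classical point. Let $\mathfrak y\in\mathbb L$ be the class with $\langle z,\mathfrak y\rangle_p=1$.

Put $\cW^*=\{\kappa\in\cW^-:z(\kappa)\ne0\}$, a dense set. For $\kappa\in\cW^*$, the class $z(\kappa)$ spans $H^1_{\mathrm f}(\Q_p,V_\kappa)=\ker\exp^*$, by \eqref{eq:Kato}. Hence $\mathfrak y$ is defined at $\kappa$, and $\exp^*$ is injective on the fibre $\mathbb L_\kappa$. This proves the uniqueness assertion.

\smallskip\noindent\emph{Step 2: interpolation on $\cW^*$.}
Let $K$ be an imaginary quadratic field, split at $p$, such that $L(f_\kappa\otimes\epsilon_K,k/2)\ne0$ for some $\kappa\in\cW^*$. Then $z_K$ is not on the line through $z$, so $z_K\in\mathbb L$. The points of $\cW^*$ where this $L$-value is non-zero are those where $z_K(\kappa)\ne0$. They form a non-empty Zariski open subset $\cW_K^*$ of $\cW^*$.

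If $K$ is also admissible, Proposition~\ref{prop:BDV} gives $z_K=\langle z,z_K\rangle_p\,\mathfrak y\doteq b_K^2\,\mathfrak y$. Apply $\exp^*$, and use \eqref{eq:Kato} and Proposition~\ref{prop:point}(iii). We find a constant $C\in\overline\Q^\times$ such that
\begin{equation}\label{eq:key}
\mathfrak n_\kappa\exp^*\mathfrak y(\kappa)=C\,\cE_\kappa(1)\,\omega_\kappa/\Omega_\kappa^-
\end{equation}
on $\cW_K^*$. Any two of these open sets meet, and together they cover $\cW^*$. So \eqref{eq:key} holds on all of $\cW^*$ with a single constant. Define
\[\Lad=\mathscr C^{-1}\,\cL\cdot\mathfrak y .\]
Then (i) holds. By \eqref{eq:key} and Proposition~\ref{prop:point}(i), there is a choice of $\mathscr C\in\overline\Q^\times$ for which (ii) holds on $\cW^*$.

\smallskip\noindent\emph{Step 3: regularity.}
Let $\mathrm t$ be a non-zero CM trace of $\bF$, with field $K$. By Proposition~\ref{prop:point}(ii), this field is as in the first paragraph of Step 2, so $z_K\in\mathbb L$. By the same proposition and \eqref{eq:key}, the classes $\mathrm t^2\mathfrak y$ and $Cu\,z_K$ have the same image under $\exp^*$ on $\cW^*$. Both lie in $\mathbb L$, and therefore
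\begin{equation}\label{eq:regular}
\mathrm t^2\,\mathfrak y=C\,u\,z_K .
\end{equation}
In particular $\mathrm t^2\mathfrak y$ is regular. At a classical point, let $y$ be the coordinate of $\mathfrak y$ in a local basis of $\mathbb L$. For two CM traces we have $(\mathrm t_1\mathrm t_2y)^2=(\mathrm t_1^2y)(\mathrm t_2^2y)$. By normality, $\mathrm t_1\mathrm t_2y$ lies in the local ring. Thus every element of $\mathfrak I^2\mathfrak y$ is regular, and $\Lad$ is regular by Corollary~\ref{cor:ideal}.

\smallskip\noindent\emph{Step 4: interpolation on $\cW^+$.}
Let $\kappa\in\cW^+$. We must show that $\exp^*\Lad(\kappa,\lambda)=0$. This is clear if $\exp^*$ kills $\mathbb L_\kappa$, so assume that it is injective on $\mathbb L_\kappa$. Let $\mathrm t$ and $K$ be as in Step 3. The twist by $\epsilon_K$ has root number $+1$ on $\cW^-$. Since $j$ has the opposite parity at $\kappa$, the form $f_\kappa\otimes\epsilon_K$ has root number $-1$. So $\exp^*z_K(\kappa)=0$, and hence $z_K(\kappa)=0$. By \eqref{eq:regular}, each $\mathrm t^2y$ vanishes at $\kappa$, and then so does each $\mathrm t_1\mathrm t_2y$. Corollary~\ref{cor:ideal} gives $\Lad(\kappa,\lambda)=0$.
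\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:point} and~\ref{cor:Hida}]
For $\kappa\in\cW^-$ the class $z(\kappa)$ lies in $H^1_{\mathrm f}$. So the value of $\langle z,\Lad\rangle_p$ at $(\kappa,\lambda)$ is $\langle\log z(\kappa),\exp^*\Lad(\kappa,\lambda)\rangle$. This gives Corollary~\ref{cor:point} when $z(\kappa)\neq0$. When $z(\kappa)=0$, both sides vanish by Theorem~\ref{thm:main}(i).

Let $\f$ be a Hida family. If $\varepsilon(\f)=-1$, we apply the theorem to $\f$ itself, and $\Col(z)=0$ by \eqref{eq:Kato}. If $\varepsilon(\f)=+1$, we apply it to a universal family through $\f$. All terms in (i) are regular, so they can be restricted to $\f$, and there $\Col(\Lad)=0$ by (ii). In both cases one of the two classes lies in the kernel of $\Col$. The last identity in \eqref{eq:ColLog} is unchanged when $\omega_\kappa$ is rescaled, so it holds for the $\cR_\f$-adic maps $\Col$ and $\Log$ attached to $\omega_\f$, with a constant sign. It turns (i) into the stated formulae.
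\end{proof}

\end{document}
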